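\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.15in, right=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\RP}{\mathbb R^+}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\bz}{\bar z}
\newcommand{\ep}{\epsilon}
\newcommand{\MA}{\mathcal A}
\newcommand{\MB}{\mathcal B}
\newcommand{\MD}{\mathcal D}
\newcommand{\ME}{\mathcal E}
\newcommand{\MI}{\mathcal I}
\newcommand{\ML}{\mathcal L}
\newcommand{\MN}{\mathcal N}
\newcommand{\MP}{\mathcal P}
\newcommand{\MX}{\mathcal X}
\newcommand{\mfe}{\mathfrak e}
\newcommand{\bq}{\mathbf q}
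\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\isu}{i\mathfrak{su}}
\newcommand{\Hmod}{H_{\mathrm{mod}}}
\newcommand{\MTBE}{\mathcal M^{\beta}_{\mathrm{TBE}}}
\newcommand{\MOP}{\mathcal M^{\beta}_{\mathrm{Oper}}}
\newcommand{\IOP}{I^{\beta}_{\mathrm{Oper}}}

\begin{document}

\title[Opers and tilted Nahm poles]{Opers and tilted Nahm poles:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Mazzeo, predicted by Gaiotto and Witten, which identifies
tilted Nahm pole solutions of the twisted Bogomolny equations on $\Si\times\RP$ with $\SL(n)$-opers on $\Si$.
All solutions are obtained by deforming a single one, which is found by quadrature. A scalar barrier takes the
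place of the theory of degenerate elliptic operators.
\end{abstract}

\maketitle

\section{Introduction}

The twisted Kapustin--Witten equations \cite{KW} for an $\SU(n)$ connection $A$ and an adjoint-valued
$1$-form $\Phi$ on a four-manifold are
\begin{equation}\label{TKW}
F_A-\Phi\wedge\Phi+\frac{t-t^{-1}}2\,d_A\Phi+\frac{t+t^{-1}}2\star d_A\Phi=0,\qquad d_A\star\Phi=0 .
\end{equation}
Their solutions with a Nahm pole along the boundary are the objects counted in Witten's approach to the
Jones polynomial \cite{Witten}.

Let $\Si$ be a compact Riemann surface with any conformal metric, and write $t=\tan(\frac\pi4-\frac32\beta)$.
On $S^1_{x_1}\times\Si\times\RP_y$, consider $S^1$-invariant fields with $\Phi_y=0$ and $A_1=\tan\beta\,\Phi_1$.
For these, \eqref{TKW} becomes a system on $M=\Si\times\RP$, the twisted Bogomolny equations.
Gaiotto and Witten \cite{GW} put this system in Hermitian--Yang--Mills form and attached an oper to each
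solution with a tilted Nahm pole at $y=0$. This gives a map of moduli spaces
\[
\IOP:\MTBE\longrightarrow\MOP ,
\]
recalled in Section~\ref{sec:boundary}, which they expected to be bijective. He and Mazzeo proved this in
\cite{HM}, after treating the untwisted case $\beta=0$ in \cite{HM1,HM2}. Our purpose is to give a simpler
proof of their two theorems. We assume throughout that $\Si$ has genus at least $2$ and that
$\sin2\beta\ne0$; the latter holds for every positive $t\neq1$.

\begin{theorem}[He--Mazzeo]\label{thm:main}
The map $\IOP$ is bijective. That is,
\begin{itemize}
\item[i)] every $\SL(n)$-oper arises from a solution with a tilted Nahm pole at $y=0$, and this solution
converges exponentially as $y\to\infty$;
\item[ii)] two solutions which determine isomorphic opers are gauge equivalent.
\end{itemize}
\end{theorem}

Each component of $\MOP$ is a copy of $\bigoplus_{j=2}^nH^0(\Si,K^j)$, where $K$ is the canonical bundle.
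The topology and smooth structure of $\MTBE$ come from the space of fields, see Section~\ref{sec:smooth}.

\begin{theorem}[He--Mazzeo]\label{thm:diffeo}
The bijection $\IOP$ is a diffeomorphism.
\end{theorem}

The proof in \cite{HM} computes the indicial roots of the linearized operator and applies the Fredholm theory
of edge operators \cite{Mazzeo}. It then builds an approximate solution whose error vanishes to infinite order
at $y=0$, and solves a family of perturbed equations using the boundary and decay estimates of \cite{HM2}.
Uniqueness comes from a Donaldson functional.

None of these steps is needed here. For the uniformizing oper and the hyperbolic metric, the system is a
scalar ordinary differential equation. We move the oper and the metric away from this point, so that only
exact solutions have to be estimated. For these, the barrier $y^\nu/(1+y^\nu)$ gives the $C^0$ bound together with
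decay at the pole, and an interior Bochner inequality gives the derivatives. The same barrier inverts the
linearization. Only the leading term of the pole is used, and one application of the implicit function
theorem gives both openness and smooth dependence on the oper. The method of \cite{HM} also yields finer
asymptotics at $y=0$; these are not part of the theorems above and we do not pursue them.

Besides textbook elliptic theory and the algebraic form of the equations from \cite{GW}, we quote two
results, both about the compact surface $\Si$: the classification and irreducibility of opers
(Theorem~\ref{thm:opers}) and the nonabelian Hodge theorem (Theorem~\ref{thm:NAH}).
The individual techniques have well-known sources. The trace inequality of Section~\ref{sec:eq} is that of
Donaldson and Simpson \cite{Don85,Simpson}. Comparison with a scalar potential appears in \cite{Don92,NiRen},
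and in another form in the $C^0$ estimate of \cite{HM2,HM}; barriers were used for $n=2$, $\beta=0$ in \cite{HM1}.
The gradient estimate is modelled on the one for harmonic maps, cf.\ \cite{Cheng}. Nahm pole solutions
obtained from an ordinary differential equation over a space of constant curvature are also familiar; see
Kronheimer's example recorded in \cite{He}.

\section{The twisted Bogomolny equations}\label{sec:eq}

\subsection{Flat connections and Hermitian metrics}
Write the metric of $M$ as $g_0^2|dz|^2+dy^2$. Let $E$ be a rank $n$ bundle with trivialized determinant.
All frames, connections and Hermitian metrics are compatible with this trivialization, and $\isu(E,H)$
denotes the traceless $H$-Hermitian endomorphisms. The fields are an $H$-unitary connection
$d_A=D_zdz+D_{\bz}d\bz+D_ydy$ and $\mathfrak{su}(E,H)$-valued forms $\phi=\phi_zdz+\phi_{\bz}d\bz$ and $\phi_1$.
The operators
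\[
\MD_1=D_{\bz}-\tan\beta\,\phi_{\bz},\qquad \MD_2=D_z+\cot\beta\,\phi_z,\qquad \MD_3=D_y-\frac{i\phi_1}{\cos\beta}
\]
are the components of an $\SL(n,\CC)$ connection $\MD=d+\MA$. For fixed $H$, the passage from
$(A,\phi,\phi_1)$ to $\MA$ is a pointwise real linear isomorphism in any unitary frame.

Put $(\pa_1,\pa_2,\pa_3)=(\pa_{\bz},\pa_z,\pa_y)$, and let $\bar\pa_i$ be the conjugate vector fields. In any frame,
\begin{equation}\label{adjoint}
\MD_i=\pa_i+\MA_i,\qquad \MD_i^\dagger:=\bar\pa_i+H^{-1}\bar\pa_iH-H^{-1}\MA_i^*H .
\end{equation}
With $c_1=4g_0^{-2}\cos^2\beta$, $c_2=4g_0^{-2}\sin^2\beta$ and $c_3=1$, the twisted Bogomolny equations are
\begin{equation}\label{TBE}
[\MD_i,\MD_j]=0,\qquad \Omega_H:=\sum_ic_i[\MD_i,\MD_i^\dagger]=0 .
\end{equation}
This is the form found in \cite{GW}, normalized as in \cite[Appendix]{HM}. Note that
$\sum c_i\pa_i\bar\pa_i$ is the Laplacian $\Delta=4g_0^{-2}\pa_z\pa_{\bz}+\pa_y^2$ of $M$, and that
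$\sum c_i|\pa_if|^2=|df|^2$ for real $f$.

The first equations say that $\MD$ is flat. Parallel transport in $y$ then identifies it with the pullback of a
flat connection $\nabla$ on $\Si$. A solution up to gauge is therefore the same as an isomorphism class of pairs
$(\nabla,H)$, where $H$ is a metric over $M$ with $\Omega_H=0$. In a flat frame,
$H^{-1}\pa_yH=2i\phi_1/\cos\beta$ and
\begin{equation}\label{flatframe}
\Omega_H=\sum c_i\,\pa_i(H^{-1}\bar\pa_iH),\qquad
H\Omega_H=\Delta H-\sum c_i(\pa_iH)H^{-1}(\pa_iH)^* .
\end{equation}
In particular $\Omega_H\in\isu(E,H)$. A variation $\dot H=H\xi$, with $\xi\in\isu(E,H)$, changes $\Omega_H$ by
\[
\ML_H\xi:=\sum c_i\,\MD_i\MD_i^\dagger\xi .
\]
This operator has the principal symbol of $\Delta$, and it preserves $\isu(E,H)$ when $\Omega_H=0$.

\subsection{Two inequalities}
If $H'=He^s$, then $|s|_H=\dist(H,H')$ is the distance in $\SL(n,\CC)/\SU(n)$. We also use
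\[
\sigma(H,H')=\log\big(\tfrac1n\Tr e^s\big)\ge0 .
\]
Since $\Tr s=0$, a bound for $\sigma$ is equivalent to a bound for $|s|$, and under such a bound $\sigma$ is
comparable to $|s|^2$.

\begin{proposition}\label{prop:ineq}
Let $\MD$ be flat.
\begin{itemize}
\item[i)] If $\Omega_{H'}=0$, then $\Delta\sigma(H,H')\ge-|\Omega_H|_H$.
\item[ii)] Every section $\xi$ of $\isu(E,H)$ satisfies
\begin{equation}\label{bochner}
\tfrac12\Delta|\xi|^2=\Tr(\xi\,\ML_H\xi)+\sum c_i|\MD_i\xi|^2 ,
\end{equation}
and $\Delta|\xi|\ge-|\ML_H\xi|$ wherever $\xi\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Norms and adjoints are taken with respect to $H$. If $\xi$ is Hermitian, the adjoint of $\MD_i\xi$ is
$\MD_i^\dagger\xi$. For $h=H^{-1}H'$ we have $\Omega_{H'}-\Omega_H=\sum c_i\MD_i(h^{-1}\MD_i^\dagger h)$.
Multiplying by $h$ and taking the trace gives
\begin{equation}\label{trace}
\Delta\Tr h=\Tr\big(h(\Omega_{H'}-\Omega_H)\big)+\sum c_i|(\MD_ih)h^{-1/2}|^2 .
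\end{equation}
By Cauchy--Schwarz, $|\pa_i\Tr h|^2\le|(\MD_ih)h^{-1/2}|^2\Tr h$. Thus the sum is at least $|d\Tr h|^2/\Tr h$,
and i) follows. To obtain \eqref{bochner}, apply $c_i\pa_i$ to
$\frac12\bar\pa_i\Tr\xi^2=\Tr(\xi\MD_i^\dagger\xi)$ and sum. The last claim follows from
$\big|\pa_i|\xi|\big|\le|\MD_i\xi|$.
\end{proof}

We use the maximum principle in the following form, where limits are uniform over $\Si$:
\begin{equation}\label{MP}
\Delta v\ge0,\quad v\to0\ \text{ as }y\to0,\quad v=o(y)\ \text{ as }y\to\infty
\qquad\Longrightarrow\qquad v\le0 .
\end{equation}
It follows by considering $v-\eta y$ on large compact slabs and letting $\eta\searrow0$. Our barrier is
$b_\nu=y^\nu/(1+y^\nu)$, $0<\nu<1$. With $\rho=\min(y,1)$, it satisfies
\begin{equation}\label{barrier}
\tfrac12\rho^\nu\le b_\nu\le\rho^\nu,\qquad -b_\nu''\ge\nu(1-\nu)\,y^{\nu-2}(1+y^\nu)^{-2}.
\end{equation}

\section{The space of opers}

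\subsection{Normal form}
An $\SL(n)$-oper is a flat $\SL(n,\CC)$ bundle $(E,\nabla)$ on $\Si$ with a full flag of holomorphic subbundles
$F_1\subset\dots\subset F_n=E$, such that $\nabla F_k\subset F_{k+1}\otimes K$ and the induced maps
$F_k/F_{k-1}\to (F_{k+1}/F_k)\otimes K$ are isomorphisms.

Let $\mfe^0=\operatorname{diag}(n-1,n-3,\dots,1-n)$. Let $\mfe^+$ have entries $\sqrt{j(n-j)}$ in positions
$(j,j+1)$ and zeros elsewhere, and let $\mfe^-=(\mfe^+)^*$. Then $[\mfe^+,\mfe^-]=\mfe^0$ and
$[\mfe^0,\mfe^\pm]=\pm2\mfe^\pm$. We shall often use that
\begin{equation}\label{conj}
(a^{\mfe^0/2}Xa^{-\mfe^0/2})_{jk}=a^{k-j}X_{jk},\qquad a>0 .
\end{equation}
Let $\lambda^2|dz|^2$ be the metric of curvature $-4$, so that $\pa_z\pa_{\bz}\log\lambda=\lambda^2$. Fix
$K^{1/2}$. For each of the finitely many flat line bundles $N$ with $N^n$ trivial, put
\[
E=N\otimes\big(K^{-\frac{n-1}2}\oplus K^{-\frac{n-3}2}\oplus\dots\oplus K^{\frac{n-1}2}\big),
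\]
and let $F_k$ be the sum of the last $k$ summands. Powers of $dz$ and a flat section of $N$ give a local
\emph{standard frame}. For $\bq=(q_2,\dots,q_n)\in\MB:=\bigoplus_{j=2}^nH^0(K^j)$, the formula
\begin{equation}\label{normalform}
\nabla_\bq=d+\mfe^0\,\pa\log\lambda+\lambda^2\mfe^-d\bz+\varphi_\bq\,dz,\qquad
\varphi_\bq=\mfe^++\sum_{j=2}^nq_j(\mfe^-)^{j-1},
\end{equation}
defines an oper. In a uniformizing coordinate, conjugation by $\exp(\mfe^-\pa_z\log\lambda)$ turns it into the
more usual form $d+\varphi_\bq dz$, cf.\ \cite[Section 2]{DFKMMN}.

\begin{theorem}[{\cite{BD}; see also \cite[Section 4]{Wentworth}}]\label{thm:opers}
Every $\SL(n)$-oper is isomorphic to \eqref{normalform} for exactly one pair $(N,\bq)$, and its flat
connection is irreducible.
\end{theorem}

The following standard fact is needed only for Theorem~\ref{thm:diffeo}.

\begin{proposition}\label{prop:families}
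In a continuous, resp.\ smooth, family of flat connections which admit oper structures, $N$ is locally
constant and $\bq$ is continuous, resp.\ smooth.
\end{proposition}

\begin{proof}
The holomorphic bundle $\operatorname{Hom}(N'\otimes K^{(n-1)/2},E)$ is filtered with quotients
$N'^{-1}NK^{-j}$, $0\le j<n$. Hence it has no sections if $N'\ne N$, and for $N'=N$ its sections are the
multiples of the inclusion $\psi$ of $F_1$. By semicontinuity $N$ is locally constant. Since $\psi$ spans the
one-dimensional kernel of a family of elliptic operators, it can locally be chosen continuously, resp.\ smoothly.

In a uniformizing coordinate write $\nabla_z^n\psi=\sum_{j\geq 1} a_j\nabla_z^{n-j}\psi$. The functions $a_j$
vary with the same regularity. Give $q_j$ weight $j$ and $\pa_z$ weight $1$. Then $a_j$ is a differential
polynomial of weight $j$, so it equals $\kappa_jq_j$ plus terms in $q_2,\dots,q_{j-1}$. Taking $q_j$ constant and
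the other $q_k$ zero gives $a_j=\frac1j\Tr\varphi_\bq^j$, so
$\kappa_j=\Tr\big((\mfe^+)^{j-1}(\mfe^-)^{j-1}\big)>0$. Thus $\bq$ is a differential polynomial in the $a_j$.
\end{proof}

\subsection{The metric at infinity}
We use the nonabelian Hodge theorem in the following form. The case $w=1$ is due to Corlette and Donaldson
\cite{Corlette,Don87}. The general case is \cite[Theorem 1.1]{Mochizuki}, applied on $\Si$ with empty divisor
to the $w$-connection $\nabla^{0,1}+w\nabla^{1,0}$.

\begin{theorem}\label{thm:NAH}
Let $\nabla$ be an irreducible flat $\SL(n,\CC)$ connection on $\Si$ and let $w\in\CC^\times$. There is a
Hermitian metric $H_\flat$ for which $\nabla=d_A+w^{-1}\varphi+w\varphi^\dagger$, where $A$ is unitary,
$\varphi$ has type $(1,0)$, and Hitchin's equations $F_A+[\varphi,\varphi^\dagger]=0$, $\bar\pa_A\varphi=0$ hold.
\end{theorem}

\begin{proposition}\label{prop:flat}
For each $\nabla_\bq$ there is a unique $y$-independent metric $H_\flat$ with $\Omega_{H_\flat}=0$. It does not
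depend on $g_0$, and it depends smoothly on $\bq$.
\end{proposition}

\begin{proof}
For $y$-independent metrics, \eqref{TBE} gives
\[
-\tfrac14g_0^2\,\Omega_H=\cos2\beta\,\big(F_{z\bz}-[\phi_z,\phi_{\bz}]\big)
-\sin2\beta\,\big(D_z\phi_{\bz}-D_{\bz}\phi_z\big).
\]
So Theorem~\ref{thm:NAH} with $w=\tan\beta$ and $\phi=\varphi-\varphi^\dagger$ provides a solution. If $H$ and
$Hh$ are two solutions, integrating \eqref{trace} over $\Si$ shows that $h$ is parallel, and $h=1$ by
irreducibility. In the same way \eqref{bochner} shows that $\ML_{H_\flat}$ is injective on $\Si$. It has index
zero, so the implicit function theorem gives smooth dependence on $\bq$.
\end{proof}

The space $\MOP$ of \cite{HM} consists of opers equipped with the metric $H_\flat$, up to isomorphism. It is thus
a union of copies of $\MB$, one for each $N$. Our arguments apply to every component.

\section{The tilted Nahm pole and the model metric}\label{sec:boundary}

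\subsection{The boundary conditions}
Put $\mathbf e=\frac12g_0(\mfe^+dz-\mfe^-d\bz)$.

\begin{definition}\label{def:pole}
The fields have a \emph{tilted Nahm pole} if each point of $\Si$ has a coordinate disc $U$, and a unitary
frame over $U\times(0,1)$, in which
\[
A=\frac{\sin\beta}y\,\mathbf e,\qquad \phi=\frac{\cos\beta}y\,\mathbf e,\qquad \phi_1=\frac{i\cos\beta}{2y}\,\mfe^0
\]
up to errors $O(y^{-1+\ep})$, for some $0<\ep<1$.
\end{definition}

In terms of $\MD$, the condition reads
\begin{equation}\label{pole}
\MA=\frac\tau y\,\mfe^+dz+\frac{\mfe^0}{2y}\,dy+O(y^{-1+\ep}),\qquad \tau:=\frac{g_0}{2|\sin\beta|} .
\end{equation}
(If $\sin\beta<0$, change the frame by $\exp(i\pi\mfe^0/2)$.)

The space $\MTBE$ consists of the smooth solutions of \eqref{TBE} which have a tilted Nahm pole and which
converge as $y\to\infty$, uniformly over $\Si$, to a $y$-independent solution with $\phi_1=0$. They are taken modulo
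$\SU(n)$ gauge transformations. If two solutions have the above form in the same frame, a gauge transformation
between them commutes with $\mathbf e$ up to $O(y^\ep)$. It is then central up to $O(y^\ep)$, so it
automatically preserves the pole.

\subsection{The Gaiotto--Witten map}
On an oper in normal form, define the \emph{model metric} in standard frames by
\[
\Hmod=(\tau/y)^{\mfe^0}.
\]
It is globally defined, being induced by the metric $(\tau/y)^2|dz|^2$ on $\Si$.

The next result constructs $\IOP$ by means of the growth filtration of \cite{GW,HM}. It also shows that the oper
determines the leading behavior of $H$, which is what uniqueness requires. No assumption on derivatives
of the error in \eqref{pole} is made.

\begin{proposition}\label{prop:pole}
Suppose that $\MD$ is flat and that $(\MD,H)$ has a tilted Nahm pole. Then
\[
F_k(x)=\big\{v\in E_x:\ |v|_{H(x,y)}=O(y^{\frac{n+1}2-k})\text{ as }y\to0\big\}
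\]
is an oper structure on $(E,\nabla)$. When this oper is put in normal form, $\dist(H,\Hmod)=O(y^\ep)$.
\end{proposition}

\begin{proof}
Use a flat frame to identify $E|_U$ with $U\times\CC^n$. Let $G(x,y)$ convert flat coordinates to coordinates in
the unitary frame of \eqref{pole}, so that $|v|_H=|Gv|$ and $dG=-\MA G$. All estimates are locally uniform in $x$.

\emph{Vertical transport.} We have $y\pa_yG=(-\frac12\mfe^0+R)G$ with $R=O(y^\ep)$. Following Levinson
\cite{Levinson}, we look for a solution of this equation of the form $(1+Q)y^{-\mfe^0/2}$. It is enough that
\[
Q_{jk}(y)=y^{j-k}\int_{y_{jk}}^y \eta^{k-j-1}\big(R(1+Q)\big)_{jk}(\eta)\,d\eta ,
\]
where $y_{jk}=0$ for $j\le k$ and $y_{jk}=y_0$ for $j>k$. Since $0<\ep<1$, the right side is a contraction
for the norm $\sup_{y\le y_0}y^{-\ep}|Q|$ when $y_0$ is small. Therefore
\begin{equation}\label{levinson}
G(x,y)=(1+O(y^\ep))\,y^{-\mfe^0/2}P(x).
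\end{equation}
Setting $y=y_0$ shows that $P^{\pm1}$ are locally bounded, and letting $y\to0$ shows that $\det P=1$. It follows
that $F(x)=P(x)^{-1}S$, where $S_k\subset\CC^n$ is the span of the last $k$ basis vectors.

\emph{Horizontal transport.} Fix $x$, let $x'$ be close to $x$, and put $\zeta=z(x')-z(x)$. Transport along the
segment from $x'$ to $x$ at the height $y=|\zeta|$. By \eqref{pole},
$G(x,y)G(x',y)^{-1}=\exp(\tau\zeta\mfe^+/y)+O(y^\ep)$, where $\tau=\tau(x)$. The exponential is bounded, so by
\eqref{levinson}
\[
y^{-\mfe^0/2}P(x)P(x')^{-1}y^{\mfe^0/2}=\exp(\tau\zeta\mfe^+/y)+O(y^\ep).
\]
The map $Z\mapsto ZS$, for $Z$ upper triangular unipotent, is a holomorphic chart of the flag manifold. The
matrix just displayed takes $S$ to $ZS$ with $Z=\exp(\tau\zeta\mfe^+/y)+O(y^\ep)$. Hence the coordinate of the
flag $P(x)F(x')$ in this chart is, by \eqref{conj},
\[
y^{\mfe^0/2}Zy^{-\mfe^0/2}=1+\tau\zeta\,\mfe^++O(|\zeta|^{1+\ep}).
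\]
Thus $F$ is complex differentiable at every point, and so is holomorphic. The formula also shows that
$\nabla_zF_k\subset F_{k+1}$, and that in the coordinates $P(x)$ the maps induced on the quotients at $x$ are
given by $\tau\mfe^+$. So $F$ is an oper structure.

\emph{Comparison with the model.} Let $\tilde P(x)v$ be $\tau^{\mfe^0/2}$ times the coordinate vector of $v$ in
the standard frame. Then $|v|_{\Hmod}=|y^{-\mfe^0/2}\tilde Pv|$. By \eqref{normalform}, in the coordinates
$\tilde P$ the flag is again $S$ and the induced maps are again $\tau\mfe^+$. Therefore $\tilde PP^{-1}$ is
lower triangular and its diagonal part commutes with $\mfe^+$. That diagonal part is then a scalar $\omega$, and
$\omega^n=1$. Now $y^{-\mfe^0/2}\tilde PP^{-1}y^{\mfe^0/2}=\omega+O(y)$ by \eqref{conj}, and \eqref{levinson}
finishes the proof.
\end{proof}

\subsection{The approximate solution}
Fix $N$. We shall vary both the oper and the metric on $\Si$. For $p=(\bq,r)\in\MP:=\MB\times\RR$, we use the
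connection $\nabla_\bq$ and replace $g_0$ everywhere by $\lambda^{1-r}g_0^{\,r}$. Thus $r=0$ is the hyperbolic
metric and $r=1$ is the given one. Choose a smooth $\chi(y)$ equal to $1$ for $y\le1$ and to $0$ for $y\ge2$, and set
\[
H_p=H_\flat\exp\big(\chi\log(H_\flat^{-1}\Hmod)\big).
\]
To compare different $p$, let $h_0=\lambda^{\mfe^0}$ and use the isometry
$(h_0^{-1}H_p)^{1/2}:(E,H_p)\to(E,h_0)$. It carries the pullback of $\nabla_\bq$ to a flat connection $\MD^p$,
which is independent of $y$ for $y\ge2$. A metric $H=H_pe^s$ is now described by a section $s$ of the fixed
bundle $\isu(E,h_0)$. The corresponding fields on $(E,h_0)$ are given by
\[
\MD^{p,s}=e^{s/2}\circ\MD^p\circ e^{-s/2}.
\]

For $y\le1$, in the standard frame normalized to be $h_0$-unitary, \eqref{conj} and \eqref{normalform} give
\begin{equation}\label{Dp}
\MD^p=d+\frac\tau y\,\mfe^+dz+\frac{\mfe^0}{2y}\,dy+\big(\text{terms smooth in $(p,x,y)$ up to $y=0$}\big).
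\end{equation}
In a unitary frame, $\Omega=-\sum c_i(\pa_i\MA_i^*+\bar\pa_i\MA_i+[\MA_i,\MA_i^*])$. For \eqref{Dp} the
coefficient of $y^{-2}$ in this expression is $(1-c_2\tau^2)\mfe^0=0$. Consequently
\begin{equation}\label{error}
y\,\Omega_{H_p}\ \text{ is smooth on }\MP\times\Si\times[0,\infty)\text{ and vanishes for }y\ge2 .
\end{equation}

\section{Linear analysis}

\subsection{Function spaces}
Fix a finite atlas of $\Si$, a small $a>0$, and $\alpha\in(0,1)$. For $m\in M$, let $B_m$ be a coordinate ball
of radius $a\rho(m)$ about $m$, dilated to have radius one. Using normalized standard frames, let
$\MX^k_\mu$ be the space of sections of $\isu(E,h_0)$ for which
\[
\|s\|_{\MX^k_\mu}=\sup_m\ \rho(m)^{-\mu}\|s\|_{C^{k,\alpha}(B_m)}<\infty .
\]
No decay is imposed as $y\to\infty$. Dilation preserves the form of \eqref{TBE}. By \eqref{Dp}, on $B_m$ the
connection form of $\MD^p$ and its derivatives in $p$ are bounded in every $C^k$, uniformly in $m$ and locally
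uniformly in $p$.

\subsection{Invertibility}
In this subsection $H=H_pe^s$ solves $\Omega_H=0$, and $s\in\MX^k_0$ for all $k$. We view $\ML=\ML_H$ as an
operator on $\isu(E,h_0)$, by means of $\MD^{p,s}$. The interior estimates for $\rho(m)^2\ML$ on $B_m$ are then
uniform in $m$.

\begin{lemma}\label{lem:slice}
There is $\delta>0$ with the following property. Let $V(y)=\delta^2$ for $y\ge1$ and $V(y)=0$ for $y<1$.
For any $C^2$ section $\xi$, the function $f(y)=\|\xi(\cdot,y)\|_{L^2(\Si)}$ satisfies
\[
f''\ge Vf-\|\ML\xi(\cdot,y)\|_{L^2(\Si)}\qquad\text{wherever }f>0 .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{bochner} over $\Si$ and use $|f'|\le\|\MD_3\xi\|_{L^2(\Si)}$ to get
\[
ff''\ge-f\,\|\ML\xi\|_{L^2(\Si)}+\int_\Si\big(c_1|\MD_1\xi|^2+c_2|\MD_2\xi|^2\big).
\]
Since $\nabla_\bq$ is irreducible, it has no nonzero parallel traceless endomorphism. Hence a Poincar\'e
inequality holds for traceless endomorphisms on $\Si$. The metrics $H(\cdot,y)$, $y\ge1$, are uniformly
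equivalent, so for these $y$ the integral is at least $\delta^2f^2$.
\end{proof}

\begin{proposition}\label{prop:iso}
For $0<\mu<1$ and $k\ge0$, the map $\ML:\MX^{k+2}_\mu\to\MX^k_{\mu-2}$ is an isomorphism.
\end{proposition}

\begin{proof}
If $\ML\xi=0$, then $|\xi|^2$ is subharmonic, and $\xi=0$ by \eqref{MP}.

Let $\|\theta\|_{\MX^k_{\mu-2}}\le1$. On the compact slab $\Si\times[1/T,T]$, the Dirichlet problem for $\ML$ has
index zero, and it has no kernel by \eqref{bochner}. Let $\xi_T$ solve $\ML\xi_T=\theta$ with zero boundary values,
and define $f$ as in Lemma~\ref{lem:slice}. The constants below do not depend on $T\geq 3$.

By \eqref{barrier}, $Vb_\mu-b_\mu''\ge c\rho^{\mu-2}$. At a positive maximum of $f-Cb_\mu$ we would have
\[
0\ge f''-Cb_\mu''\ge C(Vb_\mu-b_\mu'')-\operatorname{vol}(\Si)^{1/2}\rho^{\mu-2},
\]
which is impossible for large $C$. So $f\le C$, and interior estimates bound $|\xi_T|$ for $1\le y\le T-1$.
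On $\Si\times[1/T,1]$ we have $\Delta|\xi_T|\ge-Cy^{\mu-2}$ wherever $\xi_T\ne0$, so a second comparison with $b_\mu$
gives $|\xi_T|\le Cy^\mu$ there. Thus $|\xi_T|\le C\rho^\mu$ for $y\le T-1$. By the Schauder estimates on the
balls $B_m$, a subsequence converges as $T\to\infty$ to a solution $\xi\in\MX^{k+2}_\mu$ of $\ML\xi=\theta$.
\end{proof}

\section{The continuity method}

Call $H=H_pe^s$ an \emph{admissible solution} if $\Omega_H=0$, $|s|$ is bounded, and $|s|\to0$ uniformly as
$y\to0$. By Proposition~\ref{prop:ineq} and \eqref{MP}, there is at most one for each $p$. Let $\MI\subset\MP$
be the set of $p$ for which it exists, and denote it by $H_pe^{s_p}$. We fix $\mu\in(0,\frac12)$ and show
that $\MI=\MP$.

\subsection{The uniformizing oper}
\begin{proposition}\label{prop:start}
The point $p=(0,0)$ belongs to $\MI$.
\end{proposition}

\begin{proof}
Take $H=(\lambda e^{u})^{\mfe^0}$ in standard frames, with $u=u(y)$. By \eqref{adjoint} and \eqref{normalform},
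\begin{align*}
\MD_1&=\pa_{\bz}+\lambda^2\mfe^-,&\MD_1^\dagger&=\pa_z+\mfe^0\pa_z\log\lambda-e^{-2u}\mfe^+,\\
\MD_2&=\pa_z+\mfe^0\pa_z\log\lambda+\mfe^+,&\MD_2^\dagger&=\pa_{\bz}-\lambda^2e^{2u}\mfe^- .
\end{align*}
The three commutators $[\MD_i,\MD_i^\dagger]$ are $\lambda^2(1+e^{-2u})\mfe^0$, $-\lambda^2(1+e^{2u})\mfe^0$ and
$u''\mfe^0$. The conformal factor is $\lambda$, so $\Omega_H=0$ becomes
\[
u''=\Psi(u):=4\sin^2\beta\,(1+e^{2u})-4\cos^2\beta\,(1+e^{-2u}).
\]
Here $\Psi'>0$ and $\Psi$ vanishes at $u_\flat=\log|\cot\beta|$. Hence $W(u)=2\int_{u_\flat}^u\Psi$ has a double
zero at $u_\flat$, is positive for $u>u_\flat$, and is asymptotic to $4\sin^2\beta\,e^{2u}$ as $u\to\infty$. The relation
\[
y=\int_u^\infty W(v)^{-1/2}\,dv
\]
therefore defines a solution $u(y)$ on all of $\RP$. It satisfies $u\to u_\flat$ as $y\to\infty$ and
$2|\sin\beta|\,ye^u\to1$ as $y\to0$. These two limits say that $H$ is admissible.
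\end{proof}

\subsection{A priori estimates and closedness}
\begin{lemma}\label{lem:interior}
Let $H$ solve $\Omega_H=0$ on the unit ball, with $\Lambda^{-1}\le H\le\Lambda$ in a flat frame. On the ball of
radius $\frac12$, each derivative of $H$ is bounded in terms of $\beta$, $\Lambda$ and the $C^k$ norms of $\log g_0$.
\end{lemma}

\begin{proof}
Let $X$ run over the three real coordinate vector fields, and put $\xi_X=H^{-1}XH$ and $\ME=\sum_X|\xi_X|^2$.
Apply $X$ to the first expression in \eqref{flatframe}. The coefficients $c_1,c_2$ are constant multiples of
$g_0^{-2}$, and the terms containing them add up to $-\MD_3\xi_{\pa_y}$. Therefore
\begin{equation}\label{jacobi}
\ML_H\xi_X=-2(X\log g_0)\,\MD_3\xi_{\pa_y}.
\end{equation}
By \eqref{bochner},
\[
\tfrac12\Delta\ME\ge|\MD_3\xi_{\pa_y}|^2-C\ME^{1/2}|\MD_3\xi_{\pa_y}|\ge-C'\ME .
\]
On the other hand, the trace of the second expression in \eqref{flatframe} gives $\Delta\Tr H\ge c\,\ME$.
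Integrating this against a cutoff function bounds the integral of $\ME$ over any smaller ball. The local
maximum principle \cite[Theorem 9.20]{GT} then bounds $\ME$ pointwise on smaller balls. Now $\Delta H$ is
bounded by \eqref{flatframe}, and the $W^{2,p}$ and Schauder estimates give the rest.
\end{proof}

\begin{proposition}\label{prop:apriori}
For every $k$, the norms $\|s_p\|_{\MX^k_\mu}$ are finite and uniformly bounded as $p$ ranges over a bounded subset
of $\MI$. In particular $\MI$ is closed.
\end{proposition}

\begin{proof}
Choose $\nu\in(2\mu,1)$ and let $\sigma=\sigma(H_p,H_pe^{s_p})$. By Proposition~\ref{prop:ineq},
\eqref{error} and \eqref{barrier}, the function $\sigma-Cb_\nu$ is subharmonic, with $C$ locally uniform in $p$.
By \eqref{MP}, $\sigma\le Cb_\nu$, so
\begin{equation}\label{C0}
|s_p|\le C\rho^{\nu/2}.
\end{equation}
On $B_m$, take the $\MD^p$-flat frame which agrees with the normalized standard frame at the center. The
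change of frame solves $dG=-\MA G$, so it and its inverse are bounded in every $C^l$. Lemma~\ref{lem:interior}
now bounds $s_p$ in every $\MX^l_0$. Combine this with \eqref{C0} and the interpolation inequality
\[
\|s\|_{C^{k+1}(B_m)}\le C\,\|s\|_{C^0(B_m)}^{1-(k+1)/l}\,\|s\|_{C^l(B_m)}^{(k+1)/l}.
\]
For large $l$ we obtain the bound in $\MX^k_\mu$.

If $p_j\in\MI$ and $p_j\to p$, a subsequence of $s_{p_j}$ converges in $C^\infty_{\mathrm{loc}}$. The limit
solves the equation for $p$ and satisfies \eqref{C0}, so $p\in\MI$.
\end{proof}

\subsection{Openness}
\begin{proposition}\label{prop:open}
The set $\MI$ is open, and $p\mapsto s_p$ is a smooth map from $\MI$ to $\MX^k_\mu$ for every $k$.
\end{proposition}

\begin{proof}
Let $\MN(p,s)=e^{s/2}\,\Omega_{H_pe^s}\,e^{-s/2}$, which is $\Omega$ computed from $\MD^{p,s}$ and $h_0$.
By \eqref{error}, $\MN(p,0)$ is a smooth function of $p$ with values in $\MX^k_{\mu-2}$. On $B_m$, the expression
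$\rho(m)^2\big(\MN(p,s)-\MN(p,0)\big)$ is a smooth function of $p$ and the $2$-jet of $s$, with bounds uniform
in $m$, and it vanishes for $s=0$. Hence
\[
\MN:\MP\times\MX^{k+2}_\mu\longrightarrow\MX^k_{\mu-2}
\]
is smooth. At $s=s_p$ its derivative in the direction $\dot s$ is $\ML\xi$, where
\[
\xi=e^{-s/2}\,d\exp_s(\dot s)\,e^{-s/2}=\frac{\sinh(\frac12\ad s)}{\frac12\ad s}\,\dot s .
\]
The map $\dot s\mapsto\xi$ is an automorphism of $\MX^{k+2}_\mu$, and $\ML$ is invertible by
Propositions~\ref{prop:apriori} and~\ref{prop:iso}. The implicit function theorem gives solutions in
$\MX^{k+2}_\mu$ for nearby $p$, depending smoothly on $p$. They are smooth on $M$ by elliptic regularity and are
admissible, so they are the sections $s_p$.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
Since $\MP$ is connected, Propositions~\ref{prop:start}, \ref{prop:apriori} and~\ref{prop:open} give
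$\MI=\MP$. Take $p=(\bq,1)$, $s=s_p$ and $H=H_pe^s$. As $s\in\MX^1_\mu$, we have
$\MD^{p,s}-\MD^p=O(y^{\mu-1})$ near $y=0$. By \eqref{Dp}, the solution has a tilted Nahm pole. The metrics $H$ and
$\Hmod$ have the same growth filtration, so the associated oper is the given one.

It remains to consider $y\to\infty$. The section $\xi=H^{-1}\pa_yH=2i\phi_1/\cos\beta$ is bounded for $y\ge1$,
and $\ML_H\xi=0$ by \eqref{jacobi}. By Lemma~\ref{lem:slice}, its norm $f$ satisfies $f''\ge\delta^2f$ on
$[1,\infty)$ wherever it is positive. Hence $f-f(1)e^{-\delta(y-1)}-\eta y$ has no positive maximum for any $\eta>0$,
and $f\le Ce^{-\delta y}$. By interior estimates, $\xi$ and all its derivatives are $O(e^{-\delta y})$.
So $H(\cdot,y)$ converges exponentially in every $C^k$ to a $y$-independent solution, which is $H_\flat$ by
Proposition~\ref{prop:flat}. Thus $\phi_1\to0$ and $(A,\phi)$ tends to the solution of Hitchin's equations
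attached to $\nabla_\bq$, both exponentially.
\end{proof}

\section{Uniqueness and smooth dependence}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
An isomorphism of the two opers allows us to regard the solutions as metrics $H$ and $H'$ on the same flat
bundle, with the same filtration. By Proposition~\ref{prop:ineq}, $\sigma(H,H')$ is subharmonic. By
Proposition~\ref{prop:pole}, both metrics are within $O(y^\ep)$ of $\Hmod$, so $\sigma\to0$ as $y\to0$.

The path $y\mapsto H(x,y)$ has speed $2|\phi_1|/|\cos\beta|$, which tends to zero uniformly as $y\to\infty$, and
the same holds for $H'$. Hence $\sigma\le\dist(H,H')=o(y)$. By \eqref{MP}, $\sigma=0$, that is, $H=H'$. The
isomorphism of flat bundles over $M$ is therefore unitary, and it is the required gauge transformation.
\end{proof}

The only condition at infinity used in this argument is $\phi_1\to0$.

\subsection{Smooth dependence}\label{sec:smooth}
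Give $\MTBE$ the quotient of the $C^\infty_{\mathrm{loc}}$ topology on fields. A map from a manifold to $\MTBE$
is called smooth if it is locally represented by fields which are jointly smooth in the parameter and the
point of $M$. Theorem~\ref{thm:diffeo} asserts that $\IOP$ is a homeomorphism under which these maps
correspond exactly to the smooth maps into $\MOP$. In particular they make $\MTBE$ a smooth manifold.

\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
The flat connection of the oper is the restriction of $\MD$ to $\Si\times\{1\}$. By
Proposition~\ref{prop:families}, $\IOP$ is therefore continuous and takes smooth families to smooth families.
On each component its inverse is represented by $\bq\mapsto\MD^{p,s_p}$, $p=(\bq,1)$. This family is smooth by
Proposition~\ref{prop:open}.
\end{proof}

One may also use weighted norms at the pole, as is done in \cite{HM}. Indeed, by \eqref{Dp} and
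Proposition~\ref{prop:open}, the difference between $\MD^{p,s_p}$ and its value at $\bq=0$ depends smoothly on
$\bq$ in each norm $\MX^k_{\mu-1}$. So these stronger norms lead to the same topology and smooth structure.

\end{document}
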